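\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Syn}{\mathbb{S}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\Ctx}{\mathcal{C}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spec}{\mathbf{Spec}}
\newcommand{\CF}{\mathbf{CFVDC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sto}{\nrightarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\title[The syntax-semantics adjunction for virtual double categories]
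{A Short Proof of the Syntax-Semantics Adjunction for Virtual Double Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nasu relates the type theory FVDblTT to cartesian fibrational virtual double
categories by an adjunction whose counit is stated to be an equivalence. We give a
short proof, together with a correction that the statement needs. For the original
signatures the adjunction holds, but its counit is never an equivalence. Once symbols
may have compound arities, both assertions hold, and so does the biadjunction for
non-split virtual double categories. The proof evaluates a proterm to a list of cells,
one for each atom of its protype. This makes the product laws trivial and removes the
need for strictification.
\end{abstract}

\maketitle

\section{Introduction}

Virtual double categories \cite{CS10} axiomatize categories, functors, profunctors and
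transformations without assuming that profunctors compose. New and Licata \cite{NL23}
introduced a type theory for calculating in them, and Nasu \cite{Nas24} extracted a
smaller one, \emph{fibrational virtual double type theory} (FVDblTT). Its models are
the cartesian fibrational virtual double categories (CFVDCs).

The main theorem of \cite[\S6.2]{Nas24} makes two assertions. The functor that sends a
specification to its syntactic split CFVDC has a right adjoint, and every component of
the counit is an equivalence. A biadjunction for arbitrary CFVDCs is then deduced by
strictification. We revisit this theorem with three desiderata.
\begin{enumerate}
\item Signatures should be expressive enough for the second assertion to be true.
\item A single substitution operation should suffice.
\item The interpretation should work in any CFVDC, split or not.
\end{enumerate}

\subsection{Syntax and Semantics}

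Contexts, terms, protypes and proterms of FVDblTT denote objects, tight arrows, loose
arrows and globular cells. They are generated by a signature. In \cite[\S3.1]{Nas24}
the arity of a symbol is made of other symbols only; in particular, a functor symbol
goes from one category symbol to another. We call such signatures \emph{basic}.

\emph{For basic signatures the second assertion is false.} The language of a CFVDC $\D$
has a category symbol naming the terminal object. Since every functor symbol is unary,
there is no closed term of this type. Thus an arrow of $\D$ between two terminal objects
has no preimage under the counit. The counit also fails to be full on cells, for an
independent reason (Proposition~\ref{prop:fail}).

We therefore cannot prove the theorem word for word. We prove the adjunction for basic
signatures, and we prove the adjunction, the equivalence and the biadjunction for a
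larger class of signatures (Theorem~\ref{thm:main}). One argument covers both classes.
No hypothesis is added on the CFVDCs, and no connective or equational law is added to
the type theory.

\subsection{Realizing the desiderata}
\leavevmode

\para{(i) Compound arities.}
We let a functor symbol have any context as its domain, and a transformation symbol go
from any procontext to any protype. Fullness of the counit then holds almost by
definition, and the counit has an evident section. No general criterion for
equivalences is needed.

\para{(ii) One substitution.}
The original proof treats substitution of terms and of proterms separately. It needs
four syntactic identities, two semantic compatibility statements, and an auxiliary
restriction operation on cells. We substitute a whole row of cells at once, which is
how cells compose in a virtual double category. What remains is one syntactic lemma and
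one semantic lemma.

\para{(iii) Lists of cells.}
A protype is a finite product of atoms $\rho_k(s_k;t_k)$. A cell into its interpretation
is therefore a list of cells into the loose arrows named by the $\rho_k$. We take this
list as the value of a proterm. Pairing and projection become concatenation and
selection of a sublist. Substitution does not change the $\rho_k$, so no coherence
isomorphism appears. The strictification lemma of \cite{Nas24} becomes a corollary
instead of an ingredient.

Altogether the proof has three inductions on proterms. In each of them only two cases,
a variable and a symbol, require any thought.

\subsection{Related Work}

The type theory, its syntactic virtual double category and the form of the theorem are
due to Nasu \cite{Nas24}. We know of no essentially different proof, and we use no
result of that paper. Substitutions that instantiate object variables and element
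variables together occur in \cite{NL23}, and rows of cells are standard
\cite{CS10,DPP06}. Symbols with compound arities are the usual device for building
internal languages \cite{LS86,Cro94,Jac99}; see \cite{Shu16} for presentations built in
stages.

Keeping a restriction as a formal expression is the idea behind the coherence theorems
of \cite{LW15} and \cite[Theorem A.1]{AM24}. Nasu's strictification extends it to finite
tuples of formal restrictions. Our observation is that a protype already is such a
tuple, so the idea can be applied to the syntax while the model is left alone. The
cartesian cones that we use are an analogue of initial sources \cite{AHS90}. Replacing a
functor out of a free structure by an isomorphic strict one is familiar from
\cite{BKP89}. The only result of categorical logic that we import concerns ordinary
algebraic theories (Fact~\ref{fact:alg}).

\subsection{Outline}

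Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tt} gives the syntax, the
semantics and the two substitution lemmas. Section~\ref{sec:adj} proves the theorem and
the counterexample. Appendix~\ref{sec:app} checks that our elementary definition of a
CFVDC agrees with the 2-categorical one.

\section{Preliminaries on Virtual Double Categories}\label{sec:prelim}

We take virtual double categories (VDCs), their functors and their transformations from
\cite{CS10}. Questions of size are settled by working in a sufficiently large universe.

A \emph{path} is a sequence $p=(I_0,\alpha_1,\dots,\alpha_n,I_n)$ of $n\ge0$ consecutive
loose arrows. We write $\D(p,\beta)_{u,v}$ for the set of cells with top $p$, bottom
$\beta$ and tight sides $u,v$. A cell is \emph{unary} if $n=1$, and \emph{globular} if
its sides are identities.

Let $q=(J_0,\beta_1,\dots,\beta_m,J_m)$. A \emph{row} $\theta\colon p\to q$ cuts $p$ into
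consecutive subpaths $p_1,\dots,p_m$, possibly of length $0$, and gives a list
\[
\theta=(u_0,\mu_1,u_1,\dots,\mu_m,u_m),\qquad \mu_j\in\D(p_j,\beta_j)_{u_{j-1},u_j}.
\]
Its \emph{sides} are $u_0$ and $u_m$. For $m=1$ a row is a cell. For $m=0$ the path $p$
has length $0$ and a row is a tight arrow. Composition in a VDC takes a cell $\nu$ with
top $q$ and a row $\theta\colon p\to q$ to a cell $\nu\theta$.

Rows compose too. Suppose that $\varphi=(v_0,\nu_1,\dots,\nu_l,v_l)$ cuts $q$ at the
vertices $0=i_0\le\dots\le i_l=m$. Let $\theta_j$ be the part of $\theta$ from
$u_{i_{j-1}}$ to $u_{i_j}$, and put
\begin{equation}\label{eq:rows}
\varphi\theta=(v_0u_{i_0},\ \nu_1\theta_1,\ \dots,\ \nu_l\theta_l,\ v_lu_{i_l}).
\end{equation}
The axioms of a VDC read $(\nu\varphi)\theta=\nu(\varphi\theta)$ and
$\nu\,\id=\nu=\id\,\nu$.

\begin{definition}
A \emph{cone} is a finite list $c$ of unary cells $c_k\colon\lambda\to\alpha_k$ with a
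given common top $\lambda$. Let $s_k,t_k$ be the sides of $c_k$. For a cell $\mu$ with
bottom $\lambda$, we call $c\mu=(c_k\mu)_k$ the list of \emph{coordinates} of $\mu$. The
cone is \emph{cartesian} if, for all $p,u,v$, taking coordinates is a bijection
\[
\D(p,\lambda)_{u,v}\longrightarrow\prod_k\D(p,\alpha_k)_{s_ku,\,t_kv}.
\]
\end{definition}

\begin{lemma}\label{lem:cones}\leavevmode
\begin{enumerate}
\item Let $(d_j)_j$ be a cone, and for each $j$ let $(c_{jk})_k$ be a cartesian cone whose
top is the bottom of $d_j$. Then $(d_j)_j$ is cartesian if and only if the pasted cone
$(c_{jk}d_j)_{j,k}$ is.
\item Let $c,c'$ be cartesian cones with the same bottoms, and with sides $s_k,t_k$ and
$s_ku,t_kv$, where $u,v$ are invertible. Then the unique cell $d$ with sides $u,v$ and
$cd=c'$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the two coordinate maps differ by a bijection. In (ii), exchanging $c$ and $c'$
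gives a cell in the other direction, and both composites have the coordinates of an
identity.
\end{proof}

\begin{definition}\label{def:cfvdc}
A \emph{CFVDC} is a VDC whose tight category has finite products, and which has all
cartesian cones of the following three kinds:
\begin{itemize}
\item \emph{restrictions}, single cells $r\colon\alpha[s;t]\to\alpha$ with prescribed
bottom $\alpha$ and sides $s,t$;
\item empty cones, with top $\top\colon I\sto J$, for all objects $I,J$;
\item pairs of globular cells $\pi_i\colon\alpha_0\wedge\alpha_1\Rightarrow\alpha_i$, for
all $\alpha_0,\alpha_1\colon I\sto J$.
\end{itemize}
The 1-cells of the 2-category $\CF$ are the functors that preserve finite products and
cartesian cones of these kinds. Its 2-cells are the transformations.
\end{definition}

By Lemma~\ref{lem:cones}, every cartesian cone is pasted from these three kinds, up to an
invertible cell. Hence 1-cells preserve all cartesian cones.

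We equip each CFVDC with a choice of $1$, $\times$, $r$, $\top$ and $\wedge$, in which
restrictions along identities are identity cells.

\begin{definition}
A CFVDC is \emph{split} if its choices satisfy
\[
\alpha[s;t][s';t']=\alpha[ss';tt'],\qquad \top[s;t]=\top,\qquad
(\alpha\wedge\beta)[s;t]=\alpha[s;t]\wedge\beta[s;t].
\]
As usual these equations include the structure cells: $rr=r$ and $\pi_ir=r\pi_i$. A
functor is \emph{strict} if it preserves all choices, including projections and
restriction cells. Split CFVDCs and strict functors form a category $\CF^{\mathrm{spl}}$.
\end{definition}

\section{Fibrational Virtual Double Type Theory}\label{sec:tt}

\subsection{Syntax}

\begin{definition}
A \emph{signature} $\Sigma$ has four kinds of symbols, introduced in order.
\begin{itemize}
\item \emph{Category symbols} $\sigma$. Types are given by $I::=\sigma\mid1\mid I\times I$.
A context is a finite list of typed variables, up to renaming.
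\item \emph{Functor symbols} $f\colon\Gamma\to\tau$, from a context to a category symbol.
Terms are given by
\[
s::=x\mid f(S)\mid\langle\rangle\mid\langle s,s\rangle\mid\mathrm{pr}_i\,s
\]
with the usual typing. Here a substitution $S\colon\Delta\to\Gamma$ is a list of terms in
context $\Delta$, one for each variable of $\Gamma$.
\item \emph{Profunctor symbols} $\rho\colon\sigma\sto\tau$. Protypes $\Gamma\sto\Delta$
are given by $\alpha::=\rho(s;t)\mid\top\mid\alpha\wedge\alpha$, where
$\Gamma\vdash s:\sigma$ and $\Delta\vdash t:\tau$. A procontext is a path of protypes.
\item \emph{Transformation symbols} $\kappa\colon B\Rightarrow\beta$, from a procontext to
a protype with the same endpoints.
\end{itemize}
We abbreviate the context $(x:\sigma)$ to $\sigma$ and the protype $\rho(x;y)$ to $\rho$.
The signature is \emph{basic} if all its functor symbols have the form $\sigma\to\tau$ and
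all its transformation symbols have the form
$(\sigma_0,\rho_1,\dots,\rho_n,\sigma_n)\Rightarrow\rho$.
\end{definition}

For the rest of this section, fix $\Sigma$ and a set $E^{\mathrm{tm}}$ of equations
between terms.

\para{Contexts.}
Contexts and substitutions, modulo $E^{\mathrm{tm}}$ and the $\beta\eta$-laws for product
types, form a category $\Ctx$. From now on we identify provably equal terms, also inside
protypes and proterms. The arities of symbols remain fixed expressions.

The \emph{word} of a type or context is the list $\sigma_1,\dots,\sigma_n$ of occurrences
of category symbols in it. By the $\beta\eta$-laws, a context $\Gamma$ is the product in
$\Ctx$ of its word. We write $x_k\colon\Gamma\to\sigma_k$ for the projections.

A strict adjunction requires some care in choosing $1$ and $\times$ on contexts (see
Remark~\ref{rem:concat}). The \emph{shape} of a type or context is obtained by replacing
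each category symbol by a blank $\square$. For each $n\ge0$, types and contexts both have
countably infinitely many shapes with $n$ blanks, since one can pad with the type $1$.
Fix bijections between these sets once and for all, matching $\square$ with $(x:\square)$.
We obtain a bijection from types to contexts that preserves words and commutes with all
maps of category symbols. Transport $1$ and $\times$ along it. Then $1$ has the empty word
and $\Gamma\times\Delta$ has the concatenated word, so they are a terminal object and a
product, with the evident projections. By construction, \emph{every context is a unique
expression in $1$, $\times$ and the contexts $\sigma$}.

\para{Proterms.}
The \emph{atoms} of a protype $\alpha$ are the occurrences $\rho_k(s_k;t_k)$ in it, from
left to right. The protype $\alpha[S;T]$ is obtained by replacing them by
$\rho_k(s_kS;t_kT)$.

A \emph{raw cell} with top $A$, bottom $\beta$ and sides $S,T$ is a triple $(S,\mu,T)$, in
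which $A\vdash\mu:\beta[S;T]$ is a proterm. Rows of raw cells are formed as in
Section~\ref{sec:prelim}. \emph{Proterms} are the derivations generated by the following
rules.
\begin{gather*}
\frac{}{\alpha\vdash a:\alpha}\qquad\qquad
\frac{\kappa\colon B\Rightarrow\beta\qquad\theta\colon A\to B\text{ a row with sides }S,T}
     {A\vdash\kappa\{\theta\}:\beta[S;T]}\\[1.5ex]
\frac{}{A\vdash\langle\rangle:\top}\qquad
\frac{A\vdash\mu_0:\beta_0\qquad A\vdash\mu_1:\beta_1}
     {A\vdash\langle\mu_0,\mu_1\rangle:\beta_0\wedge\beta_1}\qquad
\frac{A\vdash\mu:\beta_0\wedge\beta_1}{A\vdash\pi_i\mu:\beta_i}
\end{gather*}
A provariable $a$ is determined by its position, so it needs no name. The \emph{product
laws} are
\[
\pi_i\langle\mu_0,\mu_1\rangle\equiv\mu_i,\qquad
\langle\pi_0\mu,\pi_1\mu\rangle\equiv\mu,\qquad
\mu\equiv\langle\rangle\quad\text{for }\mu:\top.
\]

\para{Substitution.}
For $B\vdash\nu:\gamma$ and a row $\theta\colon A\to B$ with sides $S,T$, define
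$A\vdash\nu[\theta]:\gamma[S;T]$ by recursion on $\nu$. Substitution commutes with
$\langle\rangle$, pairing and $\pi_i$, and
\[
a[(S,\mu,T)]=\mu,\qquad \kappa\{\varphi\}[\theta]=\kappa\{\varphi\theta\}.
\]
Here $\varphi\theta$ is given by \eqref{eq:rows}, with raw cells composed by
\begin{equation}\label{eq:comp}
(S',\nu,T')\,\theta=(S'S,\ \nu[\theta],\ T'T).
\end{equation}

\begin{lemma}\label{lem:syn}
We have $\nu[\varphi][\theta]=\nu[\varphi\theta]$ and $\nu[\id]=\nu$, where $\id$ is the
row $(\id,a,\id,\dots,a,\id)$.
\end{lemma}

\begin{proof}
We use induction on $\nu$. If $\nu=a$, then $\varphi=(S,\mu,T)$ and both sides of the first
equation are $\mu[\theta]$; also $a[\id]=a$.

If $\nu=\kappa\{\psi\}$, we need $(\psi\varphi)\theta=\psi(\varphi\theta)$ and
$\psi\,\id=\psi$. Let $\nu_j$ be the $j$th proterm of $\psi$, and let $\varphi_j,\theta_j$
be the parts of $\varphi,\theta$ above it. The $j$th proterms to be compared are
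$\nu_j[\varphi_j][\theta_j]$ and $\nu_j[\varphi_j\theta_j]$, respectively $\nu_j[\id]$ and
$\nu_j$. They agree by induction, and the tight entries agree because $\Ctx$ is a category.
The other constructors commute with substitution.
\end{proof}

\begin{remark}\label{rem:syntax}
For basic signatures this is the calculus of \cite[\S3.1]{Nas24}. There
$\kappa\{(s_0,\mu_1,\dots,\mu_n,s_n)\}$ is written
$\kappa(s_0;\dots;s_n)\{\mu_1;\dots;\mu_n\}$, and equal terms are identified by replacement
and conversion rules. Term substitution is $\nu[\theta]$ for rows whose proterms are all
provariables. Prosubstitution, or cut, is $\nu[\theta]$ for rows whose tight entries are
all identities. Every row is a composite of one row of each kind. By Lemma~\ref{lem:syn},
closure under these two operations is thus the same as closure under ours.
\end{remark}

\subsection{Semantics}

For terms we use the classifying property of an algebraic theory with product types.

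\begin{fact}[see \cite{Cro94,Jac99}]\label{fact:alg}
Let $\mathcal D$ be a category with finite products. Suppose given objects $M\sigma$, for
each context $\Gamma$ a product $\sem\Gamma$ of the objects $M\sigma_k$ (the trivial one
when $\Gamma=\sigma$), and arrows $Mf\colon\sem\Gamma\to M\tau$. The usual interpretation
of terms satisfies $E^{\mathrm{tm}}$ if and only if some functor $\Ctx\to\mathcal D$ sends
each $x_k$ to the $k$th projection and each $f$ to $Mf$. This functor is unique and is
given by that interpretation.
\end{fact}

\begin{definition}\label{def:structure}
A \emph{structure} $M$ in a CFVDC $\D$, not necessarily split, consists of the following
data.
\begin{itemize}
\item Objects $M\sigma$. Evaluating a context $\Gamma$ with the chosen $1$ and $\times$ of
$\D$ gives a product $\sem\Gamma$ of the $M\sigma_k$. We call it the \emph{chosen product
of form $\Gamma$}.
\item Tight arrows $Mf\colon\sem\Gamma\to M\tau$ that satisfy $E^{\mathrm{tm}}$. They give
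a functor $\sem-$ on $\Ctx$.
\item Loose arrows $M\rho\colon M\sigma\sto M\tau$. Put
$\sem{\rho(s;t)}=(M\rho)[\sem s;\sem t]$, and interpret $\top$ and $\wedge$ by the chosen
ones. Pasting the chosen cones gives a cartesian cone
\[
c^\alpha=\bigl(c^\alpha_k\colon\sem\alpha\to M\rho_k\bigr)_k
\qquad\text{with sides }\sem{s_k},\sem{t_k},
\]
indexed by the atoms of $\alpha$. We call it the \emph{chosen cone of form $\alpha$} on
these bottoms and sides. Note that $c^\rho$ is the identity of $M\rho$.
\item Globular cells $M\kappa\colon\sem B\Rightarrow\sem\beta$.
\end{itemize}
\end{definition}

\begin{definition}\label{def:value}
The \emph{value} of a proterm $A\vdash\mu:\beta$ is a list $|\mu|$ with one entry in
$\D(\sem A,M\rho_k)_{\sem{s_k},\sem{t_k}}$ for each atom $\rho_k(s_k;t_k)$ of $\beta$. It
is defined recursively, together with the interpretation of raw cells. For
$\alpha\vdash a:\alpha$ and $\kappa\colon B\Rightarrow\beta$ we put
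\[
|a|=c^\alpha,\qquad |\kappa\{\theta\}|=c^\beta\,(M\kappa)\,\sem\theta.
\]
The list $|\langle\rangle|$ is empty, $|\langle\mu_0,\mu_1\rangle|$ is the concatenation of
$|\mu_0|$ and $|\mu_1|$, and $|\pi_i\mu|$ is the part of $|\mu|$ that belongs to the $i$th
conjunct.

Let $m=(S,\mu,T)$ be a raw cell with top $A$ and bottom $\beta$. The entries of $|\mu|$
have sides $\sem{s_k}\sem S$ and $\sem{t_k}\sem T$. Hence there is a unique cell
\begin{equation}\label{eq:cell}
\sem m\in\D(\sem A,\sem\beta)_{\sem S,\sem T}\qquad\text{with}\qquad c^\beta\sem m=|\mu|.
\end{equation}
Rows are interpreted entrywise. An equation $\mu\equiv\mu'$ is \emph{valid} if
$|\mu|=|\mu'|$.
\end{definition}

\begin{lemma}\label{lem:sem}
We have $|\nu[\theta]|=|\nu|\,\sem\theta$. Consequently $\sem{m\theta}=\sem m\sem\theta$ for
every raw cell $m$.
\end{lemma}

\begin{proof}
By \eqref{eq:cell}, the first equation for $\nu$ gives the second for all raw cells with
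proterm $\nu$, since both sides then have the same coordinates. We use induction on $\nu$.
For $\nu=a$ the first equation is \eqref{eq:cell}. For $\nu=\kappa\{\varphi\}$, induction
gives $\sem{\varphi\theta}=\sem\varphi\sem\theta$, so
\[
|\kappa\{\varphi\theta\}|=c^\beta(M\kappa)\sem\varphi\sem\theta
=|\kappa\{\varphi\}|\,\sem\theta .
\]
The other constructors only concatenate lists or select sublists, and this commutes with
composing every entry with $\sem\theta$.
\end{proof}

\begin{remark}\label{rem:semantics}
For a basic signature, the globular cell $\sem{(\id,\mu,\id)}$ obeys the clauses of
\cite[\S3.2]{Nas24}. Indeed, the cell assigned there to $\kappa\{\theta\}$ is the
factorization of $(M\kappa)\sem\theta$ through the restriction cell. That paper brackets
the product $\sem\Gamma$ differently. This changes all values in a given procontext by one
invertible row, and so does not affect validity.
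\end{remark}

\section{A syntax-semantics adjunction for FVDblTT}\label{sec:adj}

\subsection{Syntactic presentation of virtual double categories}

\begin{definition}
A \emph{specification} $\Th=(\Sigma,E^{\mathrm{tm}},E^{\mathrm{ptm}})$ consists of a
signature, a set of term equations, and a set of proterm equations over these.
\emph{Derivable equality} $\equiv$ is the least equivalence relation on the proterms of
each judgment that contains $E^{\mathrm{ptm}}$ and the product laws, and is respected by the
constructors and by substitution in both arguments. A \emph{model} of $\Th$ is a structure
in which $E^{\mathrm{ptm}}$ is valid.

A \emph{morphism} of specifications maps symbols to symbols, compatibly with arities, and
translates axioms to derivable equations. This gives a category $\Spec$. The specifications
with basic signature form a full subcategory $\Spec^{\mathrm b}$.
\end{definition}

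\begin{definition}
The specification $\Sp(\D)$ of a CFVDC $\D$ is built in stages, together with a model $U$
that sends every symbol to itself. The category symbols are the objects of $\D$. The
functor symbols $\Gamma\to\tau$ are the tight arrows $\sem\Gamma\to\tau$. The profunctor
symbols are the loose arrows. The transformation symbols $B\Rightarrow\beta$ are the
globular cells $\sem B\Rightarrow\sem\beta$. The axioms are all equations valid in $U$.

The same construction with basic arities only gives $\Sp^{\mathrm b}(\D)$.
\end{definition}

By Remarks~\ref{rem:syntax} and~\ref{rem:semantics}, $\Spec^{\mathrm b}$ and
$\Sp^{\mathrm b}(\D)$ are the category of specifications and the associated specification
of \cite{Nas24}.

\subsection{Constructing the adjunction}

\begin{proposition}
The category $\Ctx$, the protypes, and the raw cells modulo $\equiv$ form a split CFVDC
$\Syn(\Th)$. This defines a functor $\Syn\colon\Spec\to\CF^{\mathrm{spl}}$.
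\end{proposition}

\begin{proof}
Composition is \eqref{eq:comp}, and the identity cells are $(\id,a,\id)$. The axioms of a
VDC follow from Lemma~\ref{lem:syn} and the clause for substituting into $a$. Products of
contexts have already been chosen. Put
\[
r=(S,a,T)\colon\alpha[S;T]\to\alpha,\qquad
\pi_i=(\id,\pi_ia,\id)\colon\alpha_0\wedge\alpha_1\Rightarrow\alpha_i .
\]
Composing a cell with $r$ leaves its proterm unchanged, so $r$ is cartesian. Composing with
$\pi_i$ replaces its proterm $\mu$ by $\pi_i\mu$. The product laws therefore say that the
cones for $\wedge$ and $\top$ are cartesian. The splitting equations for protypes are
immediate, as are $rr=r$ and $\pi_ir=(S,\pi_ia,T)=r\pi_i$. Translation of symbols commutes
with all these constructions, and so defines strict functors, functorially.
\end{proof}

Let $e^\alpha=(e^\alpha_k\colon\alpha\to\rho_k)_k$ be the chosen cone of form $\alpha$ in
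$\Syn(\Th)$. Explicitly, $e^\alpha_k=(s_k,\pi_{(k)}a,t_k)$, where $\pi_{(k)}$ is the string
of projections that leads to the $k$th atom.

\begin{definition}
A functor of VDCs $F\colon\Syn(\Th)\to\D$ is \emph{standard} if
\begin{itemize}
\item for every context $\Gamma$, the arrows $Fx_k$ are the projections of the chosen
product of form $\Gamma$ of the objects $F\sigma_k$;
\item for every protype $\alpha$, the cone $Fe^\alpha$ is the chosen cone of form $\alpha$
on the bottoms $F\rho_k$ and the sides $Fs_k,Ft_k$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:models}
For any CFVDC $\D$, the assignment $M\mapsto\sem-_M$ is a bijection from the models of
$\Th$ in $\D$ to the standard functors $\Syn(\Th)\to\D$.
\end{proposition}

\begin{proof}
Let $M$ be a model. Equality of values is respected by the constructors and, by
Lemma~\ref{lem:sem}, by substitution. It contains $E^{\mathrm{ptm}}$. It contains the
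product laws, since these only say that concatenating and splitting lists are inverse
operations and that the empty list is unique. So it contains $\equiv$, and $\sem-$ is well
defined on $\Syn(\Th)$. It preserves composition by Lemma~\ref{lem:sem}, and identities
because $|a|=c^\alpha$. The value of $\pi_{(k)}a$ is the single cell $c^\alpha_k$, so
$\sem{e^\alpha}=c^\alpha$ and the functor is standard. It sends $\sigma$, $f$, $\rho$ and
the globular cell $\kappa\{\id\}$ to $M\sigma$, $Mf$, $M\rho$ and $M\kappa$. Hence it
determines $M$.

Conversely, let $F$ be standard, and let $M$ consist of the images of $\sigma$, $f$, $\rho$
and $\kappa\{\id\}$. By Fact~\ref{fact:alg}, $M$ satisfies $E^{\mathrm{tm}}$ and $F=\sem-$ on
$\Ctx$. By standardness, $F\alpha=\sem\alpha$ and $Fe^\alpha=c^\alpha$. For a raw cell
$m=(S,\mu,T)$ with bottom $\beta$, the list
\[
e^\beta m=(s_kS,\ \pi_{(k)}\mu,\ t_kT)_k
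\]
depends only on $\mu$; call it $e(\mu)$. By \eqref{eq:cell}, the equation $Fm=\sem m$ is
equivalent to $Fe(\mu)=|\mu|$. We prove the latter by induction on $\mu$.

For a provariable it reads $Fe^\alpha=c^\alpha$. For $\kappa\colon B\Rightarrow\beta$ we
have $e(\kappa\{\theta\})=e^\beta\,\kappa\{\id\}\,\theta$. The image of this list is
$c^\beta(M\kappa)F\theta$, and $F\theta=\sem\theta$ by induction. For the other
constructors, $e(-)$ is the empty list, a concatenation (by the first product law) or a
sublist, exactly as $|{-}|$ is.

Thus $F=\sem-$. Derivably equal proterms have the same $e(\mu)$, so $M$ is a model.
\end{proof}

\begin{proposition}\label{prop:standard}
Let $\D$ be a CFVDC.
\begin{enumerate}
\item Every standard functor $\Syn(\Th)\to\D$ is a 1-cell of $\CF$.
\item If $\D$ is split, the standard functors are exactly the strict ones.
\item Every 1-cell $\Syn(\Th)\to\D$ is isomorphic to a standard functor.
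\end{enumerate}
\end{proposition}

\begin{proof}
(i) A standard functor $F$ preserves the chosen $1$, $\times$, $\top$ and $\wedge$. It
preserves their projections too, because these are determined by their coordinates. A
restriction cell $r\colon\alpha[S;T]\to\alpha$ satisfies $e^\alpha r=e^{\alpha[S;T]}$, whence
\begin{equation}\label{eq:rest}
c^\alpha\,Fr=c^{\alpha[S;T]} .
\end{equation}
So $Fr$ is cartesian by Lemma~\ref{lem:cones}(i).

(ii) Let $F$ be standard. The chosen restriction of $F\alpha$ along $FS,FT$ has top
$F(\alpha[S;T])$ and coordinates $c^{\alpha[S;T]}$. This follows by induction on $\alpha$,
the three cases being the three splitting equations. By \eqref{eq:rest} it equals $Fr$, so
$F$ is strict. Conversely, a strict functor preserves every piece from which chosen
products and chosen cones are assembled.

(iii) Let $F$ be a 1-cell. Let $F'\Gamma$ be the chosen product of form $\Gamma$ of the
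$F\sigma_k$, and let $i_\Gamma\colon F'\Gamma\to F\Gamma$ be the comparison isomorphism. For
$\alpha\colon\Gamma\sto\Delta$, let $F'\alpha\colon F'\Gamma\sto F'\Delta$ be the top of the
chosen cone $c^\alpha$ on the bottoms $F\rho_k$ and the sides $(Fs_k)i_\Gamma$,
$(Ft_k)i_\Delta$. The cone $Fe^\alpha$ is cartesian. Lemma~\ref{lem:cones}(ii) therefore
gives an invertible cell $i_\alpha\colon F'\alpha\to F\alpha$ with sides
$i_\Gamma,i_\Delta$ and $(Fe^\alpha)i_\alpha=c^\alpha$. For $S\colon\Gamma\to\Delta$, and for
a cell $m$ with top $A$ and bottom $\beta$, put
\[
F'S=i_\Delta^{-1}(FS)\,i_\Gamma,\qquad F'm=i_\beta^{-1}(Fm)\,i_A,
\]
where $i_A$ is the row of comparisons along $A$. Then $F'$ is a functor and $i$ is an
invertible transformation $F'\to F$. Since $i_\sigma$ and $i_\rho$ are identities, $F'$ is
standard.
\end{proof}

Let $\varepsilon_\D\colon\Syn(\Sp(\D))\to\D$ and
$\varepsilon^{\mathrm b}_\D\colon\Syn(\Sp^{\mathrm b}(\D))\to\D$ be the functors $\sem-_U$.
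To speak of a biadjunction we need 2-cells in $\Spec$, which \cite{Nas24} does not spell
out. We take a 2-cell $\Phi\Rightarrow\Psi$ to be a transformation
$\Syn\Phi\Rightarrow\Syn\Psi$.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item The assignment $\Sp$ extends to a right adjoint of
$\Syn\colon\Spec\to\CF^{\mathrm{spl}}$, with counit $\varepsilon$. Likewise
$\Sp^{\mathrm b}$ extends to a right adjoint of
$\Syn\colon\Spec^{\mathrm b}\to\CF^{\mathrm{spl}}$, with counit $\varepsilon^{\mathrm b}$.
\item For every CFVDC $\D$, the functor $\varepsilon_\D$ is an equivalence in $\CF$.
\item For every $\Th$ and every CFVDC $\D$, the functor
\[
\varepsilon_\D\circ\Syn(-)\colon\Spec(\Th,\Sp(\D))\longrightarrow\CF(\Syn(\Th),\D)
\]
is an equivalence. Thus $\Sp$ extends to a right biadjoint of $\Syn\colon\Spec\to\CF$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A morphism $\Phi\colon\Th\to\Sp(\D)$ assigns to the symbols of $\Th$, kind by kind,
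exactly the data of a structure $M$. Interpreting an expression in $M$ is the same, clause
by clause, as interpreting its translation in $U$. An equation is derivable in $\Sp(\D)$ if
and only if it is valid in $U$: valid equations are axioms, and derivable ones are valid
since $\sem-_U$ is well defined. Hence morphisms $\Phi$ are the same as models $M$, and
$\varepsilon_\D\circ\Syn\Phi=\sem-_M$. By Proposition~\ref{prop:models},
\begin{equation}\label{eq:bij}
\Phi\mapsto\varepsilon_\D\circ\Syn\Phi
\quad\text{is a bijection onto the standard functors }\Syn(\Th)\to\D .
\end{equation}
For split $\D$ these are the strict functors, by Proposition~\ref{prop:standard}(ii). So
$\varepsilon_\D$ is a universal arrow from $\Syn$ to $\D$, which gives the adjunction. For
basic $\Th$ the same argument applies to $\Sp^{\mathrm b}(\D)$.

(ii) Write $\varepsilon=\varepsilon_\D$. It is faithful on tight arrows and on cells,
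because valid equations are axioms. It is full on tight arrows, because the components of
an arrow $\sem\Gamma\to\sem\Delta$ are functor symbols with domain $\Gamma$. For fullness on
cells, let $\xi\in\D(\sem A,\sem\beta)_{\sem S,\sem T}$. There is a globular cell
$\kappa\colon\sem A\Rightarrow\sem{\beta[S;T]}$ with $c^{\beta[S;T]}\kappa=c^\beta\xi$. After
choosing representatives of the terms involved, it is a transformation symbol
$A\Rightarrow\beta[S;T]$, and $\varepsilon(S,\kappa\{\id\},T)=\xi$ by \eqref{eq:cell}.

Put $GI=(x:I)$ and $G\alpha=\alpha(x;y)$ for the objects and loose arrows of $\D$. Then
$\varepsilon GI=I$ and $\varepsilon G\alpha=\alpha$. Since $\varepsilon$ is fully faithful,
$G$ extends uniquely to a functor with $\varepsilon G=\mathrm{Id}$. The preimages
$\Gamma\to G\varepsilon\Gamma$ and $\alpha\to G\varepsilon\alpha$ of identities form an
invertible transformation $\mathrm{Id}\cong G\varepsilon$, because each required equation
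holds after applying $\varepsilon$. Finally, a fully faithful functor reflects products and
cartesian cones. As $\varepsilon G=\mathrm{Id}$, the functor $G$ preserves them, so it is a
1-cell.

(iii) The functor is fully faithful by (ii) and the definition of 2-cells. It is
essentially surjective by \eqref{eq:bij} and Proposition~\ref{prop:standard}(iii).
\end{proof}

\begin{corollary}
An equation is derivable from a specification if and only if it is valid in all its
models. Every CFVDC is equivalent to a split one.
\end{corollary}

\begin{proof}
Soundness is part of Proposition~\ref{prop:models}. The identity of $\Syn(\Th)$ is standard,
so it comes from a model in which only derivable equations are valid. The last assertion
is Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{remark}\label{rem:concat}
The chosen products of contexts are left implicit in \cite{Nas24}. For
Theorem~\ref{thm:main}(i) one cannot take concatenation. With that choice, $\Syn$ would send
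the empty specification, which is initial, to a CFVDC in which $1\times1=1$. This has no
strict functor to a split CFVDC in which $1\times1\ne1$, such as our $\Syn(\Th)$.
\end{remark}

\subsection{Specifications with basic signatures}

It remains to show that Theorem~\ref{thm:main}(ii) needs the larger signatures.

\begin{proposition}\label{prop:fail}
For every CFVDC $\D$, the functor $\varepsilon^{\mathrm b}_\D$ is full neither on tight arrows
nor on cells. Moreover, no basic $\Th$ has $\Syn(\Th)$ equivalent to the VDC of sets and
relations, or to that of categories and profunctors.
\end{proposition}

\begin{proof}
If all functor symbols are basic, every closed term has a type with empty word. Indeed, the
product constructors preserve this property, and $f(s)$ would require a smaller closed term
$s:\sigma$. Let $\sigma$ name a terminal object of $\D$. There is then no arrow from the
empty context to $(x:\sigma)$, although both are interpreted by terminal objects. More
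generally, every object of $\Syn(\Th)$ with a global element has empty word and so is
terminal. This fails for sets and for categories.

If all transformation symbols are basic, every proterm whose procontext is the single
protype $\top$ has a protype without atoms. This is clear for $a$, and the product
constructors preserve it. In $\kappa\{\theta\}$, one entry of $\theta$ would be a smaller
proterm $\top\vdash\mu:\rho(s;t)$, which is impossible by induction. Let $\rho$ name the
loose arrow $\top\colon1\sto1$ of $\D$. There is then no proterm $\top\vdash\mu:\rho(x;y)$,
although $\D$ has a globular cell between the two interpretations.
\end{proof}

Each half of the proof uses only one kind of symbol. Hence enlarging the arities of just
one kind would not suffice.

\section{Future Work}

We have treated the core theory, which is the subject of the main theorem of \cite{Nas24}.
That paper also adds protype isomorphisms and further constructors, and we have not reproved
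those extensions. Protype isomorphisms create no terms, so the first obstruction in
Proposition~\ref{prop:fail} persists for them and compound arities are again needed. A
protype such as a composite of loose arrows is not a product of atoms. It would be
interesting to know when it can be treated as a new atom, so that the interpretation by
lists still applies.

\appendix

\section{Cartesianness of Virtual Double Categories}\label{sec:app}

In \cite{Nas24}, a CFVDC is a VDC $\D$ with restrictions whose diagonals $\D\to\D^n$, for
$n=0,2$, have right adjoints that preserve restrictions. A 1-cell is a functor that
preserves restrictions and whose canonical comparisons with these adjoints are invertible.
That paper also gives an elementary description, following \cite{Ale18}. We include a proof
so as not to depend on it.

\begin{proposition}
These notions agree with Definition~\ref{def:cfvdc}.
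\end{proposition}

\begin{proof}
A \emph{product cone} for loose arrows $\alpha_k\colon I_k\sto J_k$, $1\le k\le n$, is a
cartesian cone with these bottoms whose sides are the projections of products $\prod I_k$
and $\prod J_k$.

Suppose that the diagonal has a right adjoint $R$, with unit $\eta$ and counit $(d_k)_k$.
Then the tight category has $n$-ary products. By the triangle identities, the map
$\mu\mapsto(d_k\mu)_k$ has inverse $(\mu_k)_k\mapsto R(\mu_1,\dots,\mu_n)\eta$. So the counit
consists of product cones. Conversely, given products and product cones $d$, define $R$ on
cells and $\eta$ by
\[
d_k\,R(\mu_1,\dots,\mu_n)=\mu_k\,d_k,\qquad d_k\,\eta=\id .
\]
Functoriality, naturality and the triangle identities hold because they hold in
coordinates. Restrictions in $\D^n$ are componentwise, so the first formula and
Lemma~\ref{lem:cones}(i) show that $R$ preserves them.

Given restrictions and tight products, Lemma~\ref{lem:cones}(i) turns binary product cones
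into cones for $\wedge$ and back:
\[
\alpha\wedge\beta=(\alpha\times\beta)[\mathrm{diag};\mathrm{diag}],\qquad
\alpha\times\beta=\alpha[\mathrm{pr}_0;\mathrm{pr}_0]\wedge\beta[\mathrm{pr}_1;\mathrm{pr}_1].
\]
The nullary product cone is $\top\colon1\sto1$, and its restrictions give all other $\top$.
So the two notions of CFVDC agree. Any finite product in a category of loose arrows
$I\sto J$ is isomorphic to one built from $\top$ and $\wedge$, so the possible choices of
structure agree as well.

Finally, by Lemma~\ref{lem:cones}(ii), the comparisons for a functor are invertible exactly
when it preserves tight products and product cones. For a functor that preserves
restrictions, the formulas above show that this means preserving tight products, $\top$ and
$\wedge$.
\end{proof}

\end{document}
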